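\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathbb H}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\T}{\mathrm T}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\F}{\mathcal F}
\newcommand{\Pen}{\mathcal P}
\newcommand{\B}{\mathcal B}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
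\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Diffeomorphism Type of Line-Hyperplane Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hitchin representation into $\PSL(n,\R)$ has a cocompact domain of discontinuity in the manifold of line-hyperplane pairs, whose lift to the Stiefel manifold $V_2(\R^n)$ fibers over $\Ha^2$. We find the exact diffeomorphism type of the fiber for every $n\geq5$. It is a connected sum of copies of $\Sph^{n-3}\times\Sph^{n-2}$, except that one summand is replaced by $V_2(\R^{n-1})$ when $n\equiv1\bmod4$. This removes the undetermined homotopy sphere from a theorem of Evans and Tamburelli, and corrects that theorem for $n=13,17,21,\dots$. More generally, we classify the lifted bases of all regular pencils of symmetric matrices. We also show that the base in the flag manifold itself bounds a thickening of a skeleton of $\RP^\infty\times\RP^\infty$, and is determined up to diffeomorphism by one element of $\Spin(n)$.
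\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two. A representation $\rho:\pi_1S\to\PSL(n,\R)$ is \emph{Hitchin} if it can be deformed to a Fuchsian representation followed by the irreducible representation of $\PSL(2,\R)$. Guichard and Wienhard \cite{GW12} realized these representations as holonomies of geometric structures on closed manifolds. One model space that works for every $n\geq 3$ is the manifold $\F_{1,n-1}$ of pairs consisting of a line and a hyperplane containing it. In this space $\rho$ has a domain of discontinuity $\Omega_\rho$ with compact quotient $M_\rho$.

The construction says little about the topology of $M_\rho$. By \cite{AMTW25,Dav25}, the domain fibers over $\Ha^2$ and the quotient fibers over $S$, with the same closed fiber $\mathfrak F$ of dimension $2n-5$. The first problem is therefore to identify this fiber.

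Evans and Tamburelli \cite{ET26} studied the problem in the $(\Z_2\times\Z_2)$-cover $V_2(\R^n)$ of $\F_{1,n-1}$. Write $\hat\Omega_\rho$ and $\hat{\mathfrak F}$ for the lifts of the domain and the fiber, and set
\[ Y(b)=\#_{i=1}^b\,(\Sph^{n-3}\times\Sph^{n-2}). \]
They found $\hat{\mathfrak F}$ for $n=4$ and $n=5$. For $n\geq6$, their main theorem states that $\hat{\mathfrak F}$ is the connected sum of an unspecified homotopy sphere with $Y(n-1)$ if $n$ is even, and with $Y(2n-1)$ if $n$ is odd.

\subsection{Main Results}

Our first result gives the diffeomorphism type with no ambiguity.

\begin{mainthm}\label{thm:A}
Let $n\geq5$ and let $\rho:\pi_1S\to\PSL(n,\R)$ be Hitchin. There is a smooth fiber bundle $\hat\Omega_\rho\to\Ha^2$ whose fiber $\hat{\mathfrak F}$ is diffeomorphic to
\begin{enumerate}[label=(\roman*)]
\item $Y(n-1)$, if $n$ is even;
\item $Y(2n-1)$, if $n\equiv3\bmod4$;
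\item $Y(2n-2)\,\#\,V_2(\R^{n-1})$, if $n\equiv1\bmod4$.
\end{enumerate}
\end{mainthm}

The manifold $V_2(\R^{n-1})$ is the unit tangent bundle of $\Sph^{n-2}$. It is a product for $n=5$ and $n=9$, so in those two cases (iii) gives $Y(2n-1)$. In the other cases the twisting is visible in the homotopy type.

\begin{maincor}\label{cor:B}
If $n\equiv1\bmod4$ and $n\geq13$, then $\hat\Omega_\rho$ is not homotopy equivalent to $Y(2n-1)$.
\end{maincor}

Thus the main theorem of \cite{ET26} and its two corollaries, one of which concerns $n=33$, do not hold for these $n$, whichever projection is used. Remark \ref{rem:error} locates the faulty step. For all other $n\geq6$, Theorem \ref{thm:A} confirms their statement and shows that the homotopy sphere can be omitted.

Theorem \ref{thm:A} is a case of a result in linear algebra. A \emph{regular pencil} is a plane $\Pen$ of traceless symmetric $n\times n$ matrices whose nonzero elements have $n$ distinct eigenvalues. Its \emph{lifted base} is
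\[ \hat\B(\Pen)=\{(x,y)\in V_2(\R^n)\mid\langle\psi x,y\rangle=0\text{ for all }\psi\in\Pen\}. \]
This manifold covers the \emph{base} $\B(\Pen)\subset\F_{1,n-1}$. The eigenlines of the elements of $\Pen$ form $n$ line bundles over the unit circle of $\Pen$. Let $t(\Pen)$ be the number of these bundles that are orientable.

\begin{mainthm}\label{thm:C}
Let $n\geq5$, let $\Pen$ be any regular pencil, and put $t=t(\Pen)$. Then there is a diffeomorphism
\[ \hat\B(\Pen)\cong\begin{cases}
Y(n+t-1),& t\not\equiv1\bmod4,\\
Y(n+t-2)\,\#\,V_2(\R^{n-1}),& t\equiv1\bmod4.\end{cases} \]
\end{mainthm}

This applies outside the Hitchin component as well. Let $\iota_d$ be the irreducible $d$-dimensional representation of $\SL(2,\R)$, and let $\rho_0:\pi_1S\to\SL(2,\R)$ be discrete and faithful.

\begin{maincor}\label{cor:D}
Let $n\geq5$ and $1\leq d<n$ be odd. If $\rho$ can be deformed to $(\iota_d\oplus\iota_{n-d})\circ\rho_0$ through Borel Anosov representations, then $\hat\Omega_\rho$ fibers over $\Ha^2$ with fiber the manifold of Theorem \ref{thm:C} for $t=d$.
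\end{maincor}

Our last result concerns the fiber in the flag manifold, which is left open in \cite{ET26}. Following an orthonormal eigenframe around half of the unit circle of $\Pen$ gives a path in $\SO(n)$ starting at the identity. The endpoint of its lift to $\Spin(n)$ is the \emph{spin holonomy} of $\Pen$.

\begin{mainthm}\label{thm:E}
Let $n\geq5$ and let $\Pen$ be a regular pencil.
\begin{enumerate}[label=(\roman*)]
\item $\B(\Pen)$ is the boundary of a $(2n-4)$-dimensional thickening $W$ of the $(n-2)$-skeleton of $\RP^\infty\times\RP^\infty$.
\item The spin holonomy determines $W$ and $\B(\Pen)$ up to diffeomorphism.
\item If $\B(\Pen)\cong P\#Q$, then $P$ or $Q$ is a homotopy sphere.
\end{enumerate}
\end{mainthm}

By (iii), the decomposition in Theorem \ref{thm:A} has no counterpart for $\mathfrak F$. Part (ii) allows one to replace the Hitchin pencil by a simpler one, as in Corollary \ref{cor:circle}. We do not identify $\mathfrak F$ with a previously known manifold, nor do we classify the bundle $M_\rho\to S$.

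\subsection{Techniques and Further Discussion}

The homotopy sphere in \cite{ET26} comes from the classification of closed odd-dimensional manifolds. We avoid it by classifying an even-dimensional manifold that the fiber bounds. The lifted base is the zero set of a function $f:V_2(\R^n)\to\C$. Regularity of the pencil implies that $f/|f|$ is a fibration, as in Milnor's theory of singularities \cite{Mil68}. The base is thus the binding of an open book, and the page $\hat W$ is homotopy equivalent to a wedge of $2n-1$ spheres of the middle dimension.

By Wall \cite{Wal62}, such a page is determined exactly by its intersection form and the normal bundles of these spheres. To compute them we use the projection $(x,y)\mapsto x$ and its singular circles, both introduced in \cite{ET26}. Near a singular circle, $f$ has a normal form that does not depend on the pencil, and in it we can write down spheres generating the homology of $\hat W$. The Stiefel summand appears when an eigenvector returns to itself after half a turn of the pencil.

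The open book is invariant under the deck group, although the projection is not. This is what allows us to descend to the flag manifold.

\subsection{Related Work}

The description of fibers as bases of pencils is due to Davalo \cite{Dav25}. For the Hitchin pencil, the count of singular circles, the high connectivity of $\hat{\mathfrak F}$ and its homology are in \cite{ET26}, and our results agree with those computations. Fibers for other groups and flag manifolds were found in \cite{CTT19,ADL24,AMTW25,Har26}. The representations in Corollary \ref{cor:D} generalize those of Barbot \cite{Bar10}. Stecker and Treib \cite{ST18} showed that different block sizes give different components of Borel Anosov representations, using sign data similar to ours. Recognizing an intersection of real quadrics through a manifold that it bounds is an established method; see Gitler and L\'opez de Medrano \cite{GL13}, who treat simultaneously diagonal quadrics.

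\subsection{Organization}
\begin{itemize}[noitemsep]
\item \S\ref{sec:prelim} fixes notation and relates the domains to pencils.
\item \S\ref{sec:geometry} constructs the open book and the spheres in its page.
\item \S\ref{sec:classify} proves Theorems \ref{thm:A} and \ref{thm:C} and their corollaries.
\item \S\ref{sec:down} proves Theorem \ref{thm:E}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq5$ and $k=n-2$. We abbreviate $V=V_2(\R^n)$ and $\F=\F_{1,n-1}$; both have dimension $2k+1$. Homology has integer coefficients unless stated otherwise.

\subsection{Bases of Pencils}

For orthonormal vectors $u,v$, we write $([u],[v])\in\F$ for the line $\R u$ in the hyperplane $v^\perp$. As in \cite{ET26}, the covering $V\to\F$ sends $(x,y)$ to the point with $u=(x+y)/\sqrt2$ and $v=(x-y)/\sqrt2$. Its deck group is denoted $\Gamma\cong\Z_2\times\Z_2$.

Let $\Pen$ be a regular pencil with basis $(\psi_0,\psi_{\pi/2})$. Put $\psi_\theta=\cos\theta\,\psi_0+\sin\theta\,\psi_{\pi/2}$ and
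\[ h_\theta=\langle\psi_\theta x,y\rangle=\tfrac12\big(\langle\psi_\theta u,u\rangle-\langle\psi_\theta v,v\rangle\big),\qquad f=h_0+ih_{\pi/2}. \]
We regard these as functions on both $V$ and $\F$. The zero sets of $f$ are $\hat\B(\Pen)$ and $\B(\Pen)$. For every $\theta$,
\begin{equation}\label{eq:rotate}
f=e^{i\theta}(h_\theta+ih_{\theta+\pi/2}).
\end{equation}

\begin{lemma}[Regular Values]\label{lem:regular}
Zero is a regular value of each $h_\theta$, and hence of $f$.
\end{lemma}

\begin{proof}
At a critical point of $h_\theta$ on $V$, Lagrange multipliers give $\psi_\theta y=ax+by$ and $\psi_\theta x=cy+bx$. Pairing with $x$ and $y$ shows that $a=c=h_\theta(x,y)$. If this value is zero, then $b$ is a repeated eigenvalue of $\psi_\theta$, which is excluded. Finally, if $df$ is not onto at a zero of $f$, then some $dh_\theta$ vanishes there.
\end{proof}

Consequently, deforming $\Pen$ through regular pencils changes its base by an isotopy.

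\subsection{The Holonomy of a Pencil}

Let $\lambda_1(\theta)>\dots>\lambda_n(\theta)$ be the eigenvalues of $\psi_\theta$. Choose corresponding unit eigenvectors $e_j(\theta)$ that are smooth in $\theta\in\R$. Write $j^*=n+1-j$. Since $\psi_{\theta+\pi}=-\psi_\theta$, there are signs $\epsilon_j$ with
\begin{equation}\label{eq:signs}
e_j(\theta+\pi)=\epsilon_je_{j^*}(\theta),\qquad e_j(\theta+2\pi)=\epsilon_j\epsilon_{j^*}e_j(\theta).
\end{equation}
So $t(\Pen)$ is the number of $j$ with $\epsilon_j\epsilon_{j^*}=1$.

\begin{definition}
Let $R_\theta\in\SO(n)$ be the matrix of the frame $(e_j(\theta))$ in the frame $(e_j(0))$. The \emph{spin holonomy} is the endpoint of the lift of $(R_\theta)_{0\leq\theta\leq\pi}$ to $\Spin(n)$ that starts at $1$. We say that two pencils have the same spin holonomy if this holds for some choice of bases and eigenframes.
\end{definition}

\subsection{The Domain of Discontinuity}

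For a full flag $F^\bullet$, let $K(F^\bullet)\subset\F$ be the set of $(\ell,H)$ such that $\ell\subset F^i\subset H$ for some $i$. If $\rho$ is Borel Anosov, then $\Omega_\rho$ is the complement of the sets $K(F^\bullet)$ as $F^\bullet$ ranges over the limit curve \cite{GW12,KLP18}. Write $K_\theta$ for the set associated with the flag $F^i=\langle e_1(\theta),\dots,e_i(\theta)\rangle$.

\begin{lemma}[The Diagonal Flow]\label{lem:flow}
Fix $\theta$ and let $\phi_s([u],[v])=([e^{s\psi_\theta}u],[e^{-s\psi_\theta}v])$. The derivative of $h_\theta$ along this flow is nonnegative, and is positive where $h_\theta=0$. The limit of $h_\theta(\phi_sz)$ as $s\to-\infty$ is positive if $z\in K_\theta$ and negative otherwise. In particular, $h_\theta>0$ on $K_\theta$.
\end{lemma}

\begin{proof}
The derivative is $|\psi_\theta u|^2-\langle\psi_\theta u,u\rangle^2+|\psi_\theta v|^2-\langle\psi_\theta v,v\rangle^2$. It vanishes only if $u$ and $v$ are both eigenvectors, and then $h_\theta\neq0$. In the frame $(e_j(\theta))$, let $u_i$ be the last nonzero coordinate of $u$ and $v_j$ the first nonzero coordinate of $v$. The limit is $(\lambda_i-\lambda_j)/2$. We have $i\neq j$ because $u\perp v$, and $i<j$ exactly when $z\in K_\theta$.
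\end{proof}

Now let $\iota=\iota_n$, or $\iota=\iota_d\oplus\iota_{n-d}$ with $n$ and $d$ odd. Choose coordinates in which $\iota$ commutes with transposition, and let $\Pen_\iota$ be the image under $d\iota$ of the traceless symmetric matrices. The weights of $\iota$ are distinct, so $\Pen_\iota$ is regular. For a suitable basis we have $e_j(\theta)=\iota(r_{\theta/2})e_j(0)$, where $r_\vartheta$ is rotation by $\vartheta$. Thus $t(\Pen_\iota)$ is the dimension of the fixed space of $\iota(-I)$:
\begin{equation}\label{eq:t}
t(\Pen_{\iota_n})=\begin{cases}0,&n\text{ even},\\ n,&n\text{ odd},\end{cases}
\qquad\quad t(\Pen_{\iota_d\oplus\iota_{n-d}})=d.
\end{equation}

The next result is due to Davalo \cite{Dav25}. We recall the argument in this setting.

\begin{proposition}[Fibering the Domain]\label{prop:fiber}
Suppose $\rho$ can be deformed to $\iota\circ\rho_0$ through Borel Anosov representations. Then $\Omega_\rho$ and $\hat\Omega_\rho$ fiber smoothly over $\Ha^2$, with fibers $\B(\Pen_\iota)$ and $\hat\B(\Pen_\iota)$.
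\end{proposition}

\begin{proof}
Along the deformation, the domains are identified by a continuous family of diffeomorphisms, which lifts to $V$; see \cite[Theorem 9.12]{GW12}, \cite[Theorem 2.10]{AMTW25} and \cite[\S2.4.1]{ET26}. So assume $\rho=\iota\circ\rho_0$. Then $\Omega_\rho=\F\setminus\bigcup_\theta K_\theta$.

For $z=([u],[v])$, consider the function $\beta_z(g)=\log|\iota(g)^{-1}u|+\log|\iota(g)^Tv|$ on $\Ha^2=\SL(2,\R)/\SO(2)$. Along the geodesic on which $\iota(g)=e^{s\psi_\theta}$, its derivative is $-2h_\theta(\phi_{-s}z)$. By Lemma \ref{lem:flow} and equivariance, $\beta_z$ is convex and its critical points are nondegenerate. Moreover, it has a critical point exactly when $z\in\Omega_\rho$. Sending $z$ to this unique point defines a smooth $\SL(2,\R)$-equivariant map $\Omega_\rho\to\Ha^2$, which is therefore a fiber bundle. The fiber over the basepoint is $\{f=0\}$.
\end{proof}

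\section{Geometry of the Fiber}\label{sec:geometry}

Fix a regular pencil $\Pen$ and write $X=\hat\B(\Pen)$ and $t=t(\Pen)$. In this section we find a highly connected manifold bounded by $X$, together with spheres that generate its homology.

Let $p:V\to\Sph^{n-1}$ be the projection $(x,y)\mapsto x$, and define vector fields on $\Sph^{n-1}$ by
\[ \nu_\theta(x)=\psi_\theta x-\langle\psi_\theta x,x\rangle x. \]
Then $h_\theta(x,y)=\langle\nu_\theta(x),y\rangle$. The zeros of $\nu_\theta$ are the $2n$ points $\pm e_j(\theta)$. They are nondegenerate, since the derivative of $\nu_\theta$ at such a point $x$ is $\psi_\theta-\lambda_j(\theta)$ acting on $x^\perp$.

\subsection{The Open Book}

By Lemma \ref{lem:regular}, the set
\[ \hat W=\{(x,y)\in V\mid h_0=0,\ h_{\pi/2}\geq0\} \]
is a compact $2k$-manifold with boundary $X$. Its interior is $\{\arg f=\pi/2\}$. We call $\hat W$ the \emph{page}, and we call the points $\pm e_j(\pi/2)$ the \emph{punctures}.

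\begin{lemma}[Open Book]\label{lem:book}
There is a $\Gamma$-equivariant flow $\Psi$ on $V\setminus X$ with $\arg f(\Psi_sz)=\arg f(z)+s$. The map $p$ is a homotopy equivalence from the interior of $\hat W$ to the complement of the punctures in $\Sph^{n-1}$.
\end{lemma}

\begin{proof}
At a point where $\arg f=\theta$, equation \eqref{eq:rotate} gives $h_{\theta+\pi/2}=0$ and $d\arg f=dh_{\theta+\pi/2}/|f|$. So $\arg f$ is a submersion by Lemma \ref{lem:regular}. Since $f$ is a submersion near $X$, we can choose a $\Gamma$-invariant vector field on which $d\arg f=1$ and which preserves $|f|$ near $X$. It is complete, and $\Psi$ is its flow.

The flow identifies $\{h_{\pi/2}>0\}$ with $\operatorname{int}\hat W\times(0,\pi)$. On the other hand, $p$ makes $\{h_{\pi/2}>0\}$ a bundle of open hemispheres over $\{\nu_{\pi/2}\neq0\}$.
\end{proof}

Hence $\hat W$ is homotopy equivalent to a wedge of $2n-1$ spheres of dimension $k$. Each puncture defines a class in $H_k(\hat W)$, corresponding to the oriented boundary of a small ball around it. These $2n$ \emph{puncture classes} generate $H_k(\hat W)$, and the only relation is that their sum is zero.

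\subsection{The Singular Circles}

Regularity is an open condition, and a small perturbation of $\Pen$ changes neither $t$ nor the diffeomorphism types of $X$ and $\hat W$. Until the end of \S\ref{sec:classify}, we may therefore assume that $\psi_0$ and $\psi_{\pi/2}$ have no common eigenvector.

Let $S_{sing}\subset\Sph^{n-1}$ be the set where $\nu_0$ and $\nu_{\pi/2}$ are linearly dependent. It consists of all the points $\pm e_j(\theta)$, and each of its points determines $\theta$ modulo $\pi$. It is the union of the $2n$ \emph{arcs} $\pm e_j([0,\pi])$, which by \eqref{eq:signs} join end to end to form disjoint circles. Each arc contains one puncture. The \emph{length} of a circle is the number of its arcs. This is also the number of zeros of $\nu_0$ on it.

\begin{lemma}[Lengths of Circles]\label{lem:lengths}
Every singular circle has length $1$, $2$ or $4$. There are $(n-t)/2$ circles of length $4$. Circles of length $1$ exist if and only if $t\equiv1\bmod4$, and in that case $n$ is odd.
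\end{lemma}

\begin{proof}
The circles correspond to the cycles of the permutation $\pm e_j\mapsto\pm\epsilon_je_{j^*}$. A pair $\{j,j^*\}$ with $j\neq j^*$ gives one $4$-cycle if $\epsilon_j\epsilon_{j^*}=-1$, and two $2$-cycles otherwise. If $n$ is even, there are no other cycles and $t$ is even.

If $n=2m+1$, the middle index gives two $1$-cycles when $\epsilon_{m+1}=1$, and one $2$-cycle otherwise. The sign is determined by
\[ 1=\det R_\pi=\epsilon_{m+1}\prod_{j\leq m}(-\epsilon_j\epsilon_{j^*})=\epsilon_{m+1}(-1)^{(t-1)/2}.\qedhere \]
\end{proof}

\begin{lemma}[Normal Form]\label{lem:normal}
Let $c$ be a singular circle of length $\ell$. Then $c$ is smoothly embedded and has a tubular neighborhood with the following properties. Its universal cover has coordinates $(\theta,\xi)\in\R\times D$, where $D\subset\R^k$ is a small open ball about $0$. Over this cover, $p:V\to\Sph^{n-1}$ has a trivialization with fiber coordinate $(y_0,y')\in\Sph^k\subset\R\times\R^k$. In these coordinates:
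\begin{enumerate}[label=(\roman*)]
\item $c=\{\xi=0\}$, and $(\theta,0)$ is an eigenvector of $\psi_\theta$;
\item $f=\mu e^{i\theta}\big(\langle\xi,y'\rangle+iy_0\big)$ for a positive function $\mu$;
\item the deck group is generated by a map
\[ (\theta,\xi,y_0,y')\mapsto\big(\theta+\ell\pi,(-1)^\ell g\xi,(-1)^\ell y_0,gy'\big),\qquad g=g(\theta,\xi)\in\mathrm O(k). \]
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in c$, the quadratic form $(a,b)\mapsto|a\nu_0(x)+b\nu_{\pi/2}(x)|^2$ has rank one. Its two eigenvalues are therefore distinct for $x$ near $c$. Let $(\cos\theta(x),\sin\theta(x))$ be an eigenvector for the smaller one. Then $\theta(x)$ is smooth modulo $\pi$, and $\nu_{\theta(x)}(x)\perp\nu_{\theta(x)+\pi/2}(x)$. For a local choice of $\theta=\theta(x)$, put
\[ \mu=|\nu_{\theta+\pi/2}|,\qquad\eta=\nu_{\theta+\pi/2}/\mu,\qquad\xi=\nu_\theta/\mu. \]
Thus $\xi$ is a section of the rank $k$ bundle $E_x=\langle x,\eta\rangle^\perp$, and it vanishes exactly on $c$.

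Suppose $\dot x\neq0$ is a tangent vector at a point of $c$ with $d\theta(\dot x)=0$. Then $d\xi(\dot x)\neq0$, because the zeros of $\nu_\theta$ are nondegenerate. So, in a local frame of $E$, the map $(\theta,\xi)$ is a local diffeomorphism along $c$. By compactness, a set $\{|\xi|<r\}$ is a tubular neighborhood of $c$. On its universal cover, choose a real-valued branch of $\theta$ and an orthonormal frame of $E$. This gives the coordinates $(\theta,\xi)$ and proves (i).

Write $y=y_0\eta+y'$ with $y'\in E_x$. Then $h_\theta=\mu\langle\xi,y'\rangle$ and $h_{\theta+\pi/2}=\mu y_0$, so (ii) follows from \eqref{eq:rotate}. Going once around $c$ adds $\ell\pi$ to $\theta$, multiplies the vectors $\xi$ and $\eta$ by $(-1)^\ell$, and changes the frame of $E$ by an orthogonal matrix. This proves (iii).
\end{proof}

\subsection{High Connectivity}

\begin{lemma}\label{lem:connected}
The manifold $X$ is $(k-2)$-connected.
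\end{lemma}

\begin{proof}
In the normal form, $X=\{y_0=0,\ \langle\xi,y'\rangle=0\}$. The part of $X$ over $S_{sing}$ has codimension $k-1\geq2$ in $X$. Its complement is an $\Sph^{k-2}$-bundle over $\Sph^{n-1}\setminus S_{sing}$, and this base is simply connected because $S_{sing}$ has codimension $k\geq3$. So $X$ is connected and $\pi_1X$ is generated by loops in a single fiber. Letting $\xi$ tend radially to $0$ moves that fiber into a singular fiber $\Sph^{k-1}$, which is simply connected. Hence $\pi_1X=1$.

By duality, $H_j(\hat W,X)\cong H^{2k-j}(\hat W)=0$ for $j<k$. Thus $\tilde H_j(X)=0$ for $j\leq k-2$, and the Hurewicz theorem applies.
\end{proof}

\subsection{Spheres in the Page}

\begin{proposition}[One Sphere for Each Arc]\label{prop:spheres}
For each arc $a$ there is an immersed $k$-sphere $C_a$ in the interior of $\hat W$, such that:
\begin{enumerate}[label=(\roman*)]
\item $C_a$ has trivial normal bundle;
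\item the only intersections and self-intersections of these spheres are one transverse double point for each zero of $\nu_0$, between the spheres of the arcs that end and begin there;
\item suitably oriented, $C_a$ represents the class of the puncture on $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose the neighborhoods in Lemma \ref{lem:normal} to be disjoint, and work in the universal cover of one of them. The interior of the page is given there by
\[ y_0+i\langle\xi,y'\rangle\in\R_{>0}\,e^{i\theta}. \]
Forgetting $\theta$ is therefore a local diffeomorphism from the interior of the page to $D\times\Sph^k$.

Fix a small $\varepsilon>0$. For $l\in\Z$, consider the graph of $\xi=(-1)^l\varepsilon y'$ over $\Sph^k$. On this graph,
\[ y_0+i\langle\xi,y'\rangle=y_0+i(-1)^l\varepsilon|y'|^2 \]
is nonzero and has a smooth argument $\theta(y)\in[l\pi,(l+1)\pi]$. The graph thus lifts to an embedded sphere $\tilde C_l$ in the page, which we attach to the arc $[l\pi,(l+1)\pi]\times\{0\}$. By Lemma \ref{lem:normal}(iii), the deck generator takes $\tilde C_l$ to $\tilde C_{l+\ell}$. So we obtain one immersed sphere in $\hat W$ for each arc. A graph in $D\times\Sph^k$ has trivial normal bundle, which proves (i).

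Comparing the ranges of $\theta$ shows that $\tilde C_l$ and $\tilde C_{l'}$ are disjoint if $|l-l'|\geq2$. The spheres $\tilde C_{l-1}$ and $\tilde C_l$ meet only where $\theta=l\pi$, that is, at the point $y'=0$, $y_0=(-1)^l$, $\xi=0$. There $y'$ is a local coordinate on $\Sph^k$, so the graphs of $\varepsilon y'$ and $-\varepsilon y'$ are transverse. This proves (ii).

The projection of $\tilde C_l$ lies in the convex set $[l\pi,(l+1)\pi]\times D$, which contains exactly one lifted puncture. In coordinates centered at that puncture, the projection is
\[ (y_0,y')\mapsto\big(\theta(y)-(l+\tfrac12)\pi,\ (-1)^l\varepsilon y'\big). \]
The first entry has the same sign as $(-1)^{l+1}y_0$. Hence a straight-line homotopy avoiding the origin joins this map to the restriction of a linear isomorphism. Its degree about the puncture is $\pm1$, which proves (iii).
\end{proof}

\section{Classifying the Fiber}\label{sec:classify}

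We now determine the page up to diffeomorphism and take its boundary.

\subsection{Wall's Classification}

Let $\tau\in\pi_{k-1}(\SO(k))$ be the clutching class of $\T\Sph^k$. Recall that $2\tau=0$ when $k$ is odd.

\begin{theorem}[Smale \cite{Sma62}, Wall \cite{Wal62}]\label{thm:wall}
Let $k\geq3$, and let $N$ be a compact oriented $(k-1)$-connected smooth $2k$-manifold with nonempty $(k-2)$-connected boundary. Each $a\in H_k(N)$ is represented by an embedded sphere, whose normal bundle $\alpha(a)\in\pi_{k-1}(\SO(k))$ depends only on $a$, and
\[ \alpha(a+b)=\alpha(a)+\alpha(b)+(a\cdot b)\tau. \]
The group $H_k(N)$, the intersection form and the function $\alpha$ determine $N$ up to diffeomorphism. Boundary connected sum corresponds to orthogonal sum of these data.
\end{theorem}

This applies to $\hat W$ by Lemmas \ref{lem:book} and \ref{lem:connected}. From now on $C_a$ also denotes the puncture class of the arc $a$.

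\subsection{Circles of Length One}

If $a$ lies on a circle of length $2$ or $4$, then the sphere $C_a$ is embedded, and $\alpha(C_a)=0$. On a circle of length $1$ the sphere has a double point. In that case we compute $\alpha$ using a separating sphere, as in \cite{ET26}.

\begin{lemma}[The Twisted Class]\label{lem:twisted}
If the arc $a$ forms a circle of length $1$, then $\alpha(C_a)=\tau$.
\end{lemma}

\begin{proof}
Every link of circles in $\Sph^{n-1}$ is trivial, since $n-1\geq4$. So there is a smooth ball $\mathbb D$ that contains this circle in its interior and misses the other singular circles. Put $\Sigma=\partial\mathbb D$. The ball contains exactly one puncture and exactly one zero of $\nu_0$.

Away from $S_{sing}$, the page is a bundle of hemispheres in the unit sphere bundle of $\nu_0^\perp\subset\T\Sph^{n-1}$. Their poles form a section $\sigma$. By Lemma \ref{lem:book}, the embedded sphere $\sigma(\Sigma)$ represents $C_a$. The vertical tangent bundle along $\sigma$ is $\mathcal R^\perp:=\langle\nu_0,\nu_{\pi/2}\rangle^\perp\subset\T\Sph^{n-1}$, and $\Sigma$ is two-sided. So the normal bundle of $\sigma(\Sigma)$ in $\hat W$ is
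\begin{equation}\label{eq:twisted}
\mathcal R^\perp|_\Sigma\oplus\underline\R\ \cong\ \nu_0^\perp|_\Sigma.
\end{equation}
Trivialize $\T\Sph^{n-1}$ over $\mathbb D$. The right-hand side is then the pullback of $\T\Sph^k$ by $\nu_0/|\nu_0|:\Sigma\to\Sph^k$. This map has degree $\pm1$, since $\nu_0$ has a single zero in $\mathbb D$ and that zero is nondegenerate. Hence $\alpha(C_a)=\pm\tau$, which equals $\tau$ because $k$ is odd.
\end{proof}

\begin{remark}[Comparison with \cite{ET26}]\label{rem:error}
A lemma in \cite[\S4.4.3]{ET26} asserts that the bundle \eqref{eq:twisted} is trivial. Circles of length $1$ are called type (b) there. For these, the bundle over the boundary of a tubular neighborhood is written as a mapping torus with gluing map $(y,c)\mapsto(-y,c)$, and this map is treated as a constant matrix. But the coordinates $(y,c)$ refer to the splitting $\R^{n-2}=\T_x\Sph^{n-3}\oplus\R x$, which depends on $x\in\Sph^{n-3}$. The gluing map at $x$ is thus minus the reflection in $x^\perp$. Up to a constant factor, this family of reflections is the clutching function of $\T\Sph^{n-2}$, in agreement with Lemma \ref{lem:twisted}.
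\end{remark}

\subsection{The Diffeomorphism Type}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Classes belonging to different circles are orthogonal, and $\sum_aC_a=0$. Hence, for each circle $c$, the class $z_c=\sum_{a\subset c}C_a$ lies in the radical of the intersection form. We examine each length, numbering the arcs of $c$ in cyclic order.

\emph{Length $1$.} The class $C_1=z_c$ lies in the radical, and $\alpha(C_1)=\tau$.

\emph{Length $2$.} Both spheres are embedded with trivial normal bundle, so $C_i\cdot C_i=0$. Then $z_c\cdot C_2=0$ gives $C_1\cdot C_2=0$. Both classes lie in the radical, and $\alpha$ vanishes on them.

\emph{Length $4$.} Again $C_i\cdot C_i=0$ and $\alpha(C_i)=0$. Proposition \ref{prop:spheres}(ii) gives $C_1\cdot C_3=C_2\cdot C_4=0$ and $C_1\cdot C_2=\pm1$. Since $z_c$ lies in the radical, so do $C_1+C_3$ and $C_2+C_4$. The function $\alpha$ vanishes on both sums. The span of $C_1$ and $C_2$ has the same invariants as $\Sph^k\times\Sph^k$ with an open disk removed.

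By Lemma \ref{lem:lengths}, $H_k(\hat W)$ is therefore the orthogonal sum of $(n-t)/2$ such planes and the radical $L$. The rank of $L$ is
\[ b=(2n-1)-(n-t)=n+t-1, \]
and $L$ is generated by the radical classes listed above. The function $\alpha$ is additive on $L$. If $t\not\equiv1\bmod4$, it vanishes on $L$. If $t\equiv1\bmod4$, then $\alpha(L)=\{0,\tau\}$, and $L$ has a basis on which $\alpha$ takes the values $\tau,0,\dots,0$.

By Theorem \ref{thm:wall}, $\hat W$ is the boundary connected sum of $(n-t)/2$ punctured copies of $\Sph^k\times\Sph^k$ and $b$ disk bundles of rank $k$ over $\Sph^k$. These bundles are trivial, except that one is the tangent disk bundle when $t\equiv1\bmod4$. The boundary of a punctured $\Sph^k\times\Sph^k$ is the standard sphere. The boundaries of the disk bundles are $\Sph^k\times\Sph^{k-1}$ and $V_2(\R^{k+1})$. Since $X=\partial\hat W$, the theorem follows.
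\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} and Corollary \ref{cor:D}]
Combine Theorem \ref{thm:C}, Proposition \ref{prop:fiber} and \eqref{eq:t}.
\end{proof}

\subsection{The Homotopy Type}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Suppose that $\hat\Omega_\rho$, and hence $X=\hat{\mathfrak F}$, is homotopy equivalent to $Y(2n-1)$. The latter embeds as a hypersurface in $\R^{2k}$. The Pontryagin--Thom collapse therefore gives a map of degree one from $\Sph^{2k}$ to the suspension of $X$.

By Theorem \ref{thm:A}, $X$ maps with degree one to the unit sphere bundle of $\T\Sph^k$. As $k$ is odd, $\T\Sph^k=\zeta\oplus\underline\R$ for some bundle $\zeta$. Collapsing the resulting section maps the sphere bundle with degree one to the Thom space of $\zeta$. The suspension of this space is the Thom space of $\T\Sph^k$, which is $\Sph^k\times\Sph^k$ with the antidiagonal collapsed. Up to homotopy, it is $\Sph^k$ with a $2k$-cell attached by the Whitehead square of the identity.

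We have obtained a map from $\Sph^{2k}$ to this complex that has degree one on the top cell. By the relative Hurewicz theorem, the attaching map is null-homotopic. By Adams \cite{Ada60}, the Whitehead square vanishes only for $k\in\{1,3,7\}$. This contradicts $k\geq11$.
\end{proof}

\section{The Fiber in the Flag Manifold}\label{sec:down}

Let $\Pen$ again be an arbitrary regular pencil. The manifold $W=\hat W/\Gamma$ has boundary $\B(\Pen)$. We study it inside the hypersurface $Z=\{h_0=0\}\subset\F$, which divides $\F$ into the pieces $N_\pm=\{\pm h_0\geq0\}$.

\subsection{Thickenings}

A \emph{thickening} of a finite connected complex $K$, in the sense of Wall, is a compact smooth manifold $N$ of dimension at least $\dim K+3$, together with a simple homotopy equivalence $K\to N$, such that $\pi_1\partial N\to\pi_1N$ is an isomorphism. We use the uniqueness part of Wall's embedding theorem in the following case.

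\begin{theorem}[Wall \cite{Wal66}]\label{thm:thickening}
Let $K$ have dimension $k\geq3$. Let $N$ and $N'$ be thickenings of $K$ that are codimension zero submanifolds of a smooth $2k$-manifold $Z$. If the two maps $K\to Z$ are homotopic and $2$-connected, then $N$ and $N'$ are diffeomorphic.
\end{theorem}

We take $K=K_0$. In the frame $e_j=e_j(0)$,
\[ K=\bigcup_{i=1}^{n-1}\mathbb P\langle e_1,\dots,e_i\rangle\times\mathbb P\langle e_n,\dots,e_{i+1}\rangle=\bigcup_{a+b=k}\RP^a\times\RP^b. \]
This is the $k$-skeleton of $\RP^\infty\times\RP^\infty$.

\begin{lemma}[The Spine]\label{lem:spine}
The inclusion $K_\theta\subset\{h_\theta\geq0\}$ is a homotopy equivalence. The inclusions $Z\subset N_\pm$ are $k$-connected.
\end{lemma}

\begin{proof}
Put $N=\{h_\theta\geq0\}$. By Lemma \ref{lem:flow}, the compact sets $\phi_s(N)$ decrease to $K_\theta$ as $s\to\infty$. For large $s$ they lie in a regular neighborhood of $K_\theta$. Since the flow preserves $K_\theta$, the composition of $\phi_s$ with the retraction of this neighborhood is a homotopy inverse to the inclusion.

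The backward flow deformation retracts $N\setminus K_\theta$ onto $\partial N$, and $K_\theta$ has codimension $k+1$. Taking $\theta=0$ and $\theta=\pi$ gives the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:E}}

After an orthogonal change of coordinates, $(e_j(0))$ is the standard frame. Then $R_\theta K=K_\theta$ lies in $\{h_\theta>0\}$, where $\arg f\in(\theta-\frac\pi2,\theta+\frac\pi2)$. Use the flow $\Psi$ to move each point of $K_\theta$, inside this set, to the level $\arg f=\theta$. This deforms the family $R_\theta|_K$ to a continuous family of maps
\[ s_\theta:K\to\{\arg f=\theta\}. \]

\begin{proof}[Proof of (i)]
By Lemmas \ref{lem:book} and \ref{lem:spine}, $s=s_{\pi/2}:K\to W$ is a homotopy equivalence. It is simple because the Whitehead group of $\Z_2\times\Z_2$ is trivial \cite{Oli88}. Both $X$ and $\hat W$ are simply connected, so $\pi_1\partial W\cong\pi_1W\cong\Gamma$.
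\end{proof}

\begin{proof}[Proof of (ii)]
We first identify the homotopy class of $s:K\to Z$. Let
\[ \mathcal E=\{\gamma:[0,\pi]\to\F\mid\gamma(0)\in N_+,\ \gamma(\pi)\in N_-\}. \]
By Lemma \ref{lem:spine} and the Blakers--Massey theorem, the inclusion $Z\to\mathcal E$ as constant paths is $(2k-1)$-connected. Since $\dim K<2k-1$, two maps $K\to Z$ are homotopic as soon as they are homotopic in $\mathcal E$.

The map $s_\theta$ takes values in $N_+$ for $\theta\in[0,\frac\pi2]$ and in $N_-$ for $\theta\in[\frac\pi2,\pi]$. Expanding the parameter interval from $\{\frac\pi2\}$ to $[0,\pi]$ thus gives a homotopy in $\mathcal E$ from $s$ to the family $(s_\theta)_{0\leq\theta\leq\pi}$. The deformation from $s_\theta$ to $R_\theta|_K$ stays in $\{h_\theta>0\}$, so it respects the endpoint conditions. Hence
\begin{equation}\label{eq:path}
s\ \simeq\ (R_\theta|_K)_{0\leq\theta\leq\pi}\quad\text{as maps }K\to\mathcal E.
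\end{equation}
Evaluating at $\theta=0$ shows that $s:K\to N_+$ is a homotopy equivalence. Since $Z\subset N_+$ is $k$-connected and $k\geq3$, the map $s:K\to Z$ is $2$-connected.

Now let $\Pen'$ have the same spin holonomy, and normalize it in the same way. Then $R_\theta$ and $R'_\theta$ are homotopic relative to their endpoints. The matrices on the segment from $\psi_0'$ to $\psi_0$ are diagonal with strictly decreasing entries. The proofs of Lemmas \ref{lem:regular} and \ref{lem:flow} apply to each of them. They therefore define an isotopy of hypersurfaces from $Z'$ to $Z$ that avoids $K_0\cup K_\pi$. Extend it to an ambient isotopy fixing $K_0\cup K_\pi$, and let $\Phi$ be the final diffeomorphism. It takes $N'_\pm$ to $N_\pm$. By \eqref{eq:path}, as maps to $\mathcal E$,
\[ \Phi s'\simeq(\Phi R'_\theta|_K)\simeq(R'_\theta|_K)\simeq(R_\theta|_K)\simeq s. \]
So $\Phi s'$ and $s$ are homotopic in $Z$, and Theorem \ref{thm:thickening} gives $\Phi(W')\cong W$.
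\end{proof}

\begin{proof}[Proof of (iii)]
Suppose $\B(\Pen)=P\#Q$. The fundamental group is finite, so we may assume that $Q$ is simply connected. For $0<j<2k-1$, the $\Gamma$-module $\Z[\Gamma]\otimes H_j(Q)$ is then a direct summand of $H_j(X)$. By Theorem \ref{thm:C}, these groups $H_j(Q)$ are free, and they vanish unless $j\in\{k-1,k\}$. By duality it suffices to prove $H_k(Q)=0$. This follows once we show that $\sum_{\gamma\in\Gamma}\gamma$ acts as zero on $H_k(X)\otimes\Z_2$.

We have $H_{k+1}(\hat W,X)=0$, and $H_k(\hat W,X)$ is free. So $H_k(X)\otimes\Z_2$ embeds in $H_k(\hat W;\Z_2)$. By (i), the latter is the group of cellular mod $2$ cycles of degree $k$ in $\Sph^\infty\times\Sph^\infty$. Every such cycle is a boundary $\partial c$. The chain $\sum_\gamma\gamma\,\partial c$ is the transfer of a boundary in $\RP^\infty\times\RP^\infty$, whose mod $2$ cellular differential is zero. Hence this chain vanishes.
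\end{proof}

\subsection{A Simpler Model in Even Dimensions}

As an application, we exchange the Hitchin pencil for a block diagonal one.

\begin{corollary}\label{cor:circle}
Let $n=2m\geq6$ with $n\not\equiv4\bmod8$, and identify $\R^n$ with $\C^m$. The Hitchin fiber $\mathfrak F$ is diffeomorphic to
\[ \Big\{([u],[v])\in\F\ \Big|\ \sum_{j=1}^mj\,(u_j^2-v_j^2)=0\Big\}, \]
where $u$ and $v$ are unit vectors. In particular, $\mathfrak F$ admits a free circle action.
\end{corollary}

\begin{proof}
This set is the base of the pencil $\psi_\theta(z)=(je^{i\theta}\bar z_j)_j$, which has eigenvalues $\pm1,\dots,\pm m$. Its eigenframe path is $\exp(\theta J/2)$, where $J$ is multiplication by $i$. The path of the Hitchin pencil is $\exp(\theta A/2)$, where $A$ rotates $m$ orthogonal planes with speeds $1,3,\dots,2m-1$.

In the respective eigenframes, both endpoints are antidiagonal signed permutation matrices with square $-I$. After changing signs of frame vectors, we may therefore assume $J=\exp(\pi A/2)$. Then $A$ commutes with $J$, and $A-J$ rotates the $j$th plane with speed $(2j-1)-(-1)^{j-1}=4\lfloor j/2\rfloor$. The two paths thus differ by a loop of $\sum_j\lfloor j/2\rfloor=\lfloor m^2/4\rfloor$ full turns. This number is even when $m\not\equiv2\bmod4$. So the spin holonomies agree, and Theorem \ref{thm:E}(ii) applies. Finally, the group $\mathrm U(1)/\{\pm1\}$ acts freely on the displayed set by scalar multiplication.
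\end{proof}

\end{document}
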